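\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\OPT}{\textsf{OPT}}
\newcommand{\SDP}{\textsf{SDP}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bphi}{\boldsymbol{\Phi}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Approximating the stable matching problem with ties\\ beyond the factor $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When preference lists contain ties, a largest stable matching is $\mathcal{NP}$-hard to find. The approximation factor $3/2$ has been known since 2009, and under the Small Set Expansion Hypothesis no smaller constant is possible. For general instances with $n$ participants, the best known guarantee is $3/2-\Theta(1/n)$, and the natural linear relaxation cannot certify more. We give a randomized polynomial time algorithm with factor $3/2-\Omega(1/\sqrt{\log n})$. For lists of length at most $d$, its factor is at most $3/2-\Omega((d\log d)^{-1/3})$, where $3/2-\Theta(1/d)$ was known. The algorithm rounds a semidefinite relaxation.
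\end{abstract}

\section{Introduction}

An instance of the stable matching problem with ties consists of a bipartite graph $G=(A\cup B,E)$ of \emph{men} $A$ and \emph{women} $B$, and a weak order on the set $\delta(v)$ of edges at each node $v$. We write $e>_v h$ if $v$ strictly prefers $e$ to $h$, and $e\ge_v h$ if $v$ weakly prefers it. The indifference classes are called \emph{ties}. An edge $e$ \emph{blocks} a matching if each end of $e$ is unmatched or strictly prefers $e$ to its matching edge. A matching is \emph{stable} if no edge blocks it. Throughout, $n=|A\cup B|$, every node has degree at most $d$, where $d\ge2$, and every tie has size at most $L\le d$.

Stable matchings always exist~\cite{GS}, but with ties their sizes differ, and finding a largest one, $\OPT$, is $\mathcal{NP}$-hard~\cite{MIIMM}. McDermid~\cite{McD} obtained the approximation factor $3/2$, and faster algorithms with this factor are due to Paluch~\cite{Pal} and Kir\'aly~\cite{Kir}. Later improvements restrict the ties. Lam and Plaxton~\cite{LP} achieve $1+1/e$ when only one side has ties. For $L=2$, Chiang and Pashkovich~\cite{CP} proved that an algorithm of Huang and Kavitha~\cite{HK} has factor $4/3$, which is optimal under the Unique Games Conjecture~\cite{Yan}. Koenemann, Pashkovich and Tofigzade~\cite{KPT} extended this to
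\[
\frac{3L-2}{2L-1}=\frac32-\frac1{4L-2}\,,
\]
matching the lower bound of~\cite{IMY} on the integrality gap of the natural linear relaxation. For unrestricted ties this is $3/2-\Theta(1/n)$, and we know of no better guarantee.

Dudycz, Manurangsi and Marcinkowski~\cite{DMM} ruled out every constant below $3/2$, assuming the Small Set Expansion Hypothesis or a strong form of the Unique Games Conjecture. So, as with the factor $2$ for vertex cover, the remaining question for general instances is how far below $3/2$ one can get as a function of $n$ or $d$. For vertex cover, semidefinite programming gives much more than linear programming does~\cite{Hal,Kar}.

\subsection*{Our Contribution}
We give an algorithm with approximation factor $3/2-\Omega(1/\Lambda)$, where
\[
\Lambda:=\min\Big\{\sqrt{\ln n},\ \ (L\ln d)^{1/3}+\ln d\Big\}
\]
(Theorem~\ref{thm:main}). For general instances, the gain over $3/2$ grows from order $1/n$ to order $1/\sqrt{\log n}$, the same order as in Karakostas' algorithm for vertex cover~\cite{Kar}. For every sufficiently large fixed list length, we obtain a constant factor below the integrality gap of the linear relaxation. The hidden constant is small, and we do not improve the known factors for small $L$ or for one-sided ties.

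The proof has two parts. The first is a structure theorem. We round the relaxation in two deterministic ways, and show that both can be close to the factor $3/2$ only in one situation. There is then a vertex cover $C$ in which a typical node spends half of its fractional value on one tie inside $C$, and half on worse edges leaving $C$.

The second part exploits this situation. A random projection selects nodes of $C$ that may be matched outside $C$ without creating blocking edges. This helps only if many selected women are joined to selected men by disjoint alternating paths, a requirement with no counterpart in vertex cover. We prove that such paths exist by turning the vectors of the relaxation into a flow of congestion $O(\Lambda)$. The Appendix describes which ingredients come from earlier work.

\section{Algorithm}\label{sec:algorithm}

We assume that $E\neq\varnothing$ and that $n$ exceeds a suitable absolute constant, since smaller instances can be solved exactly. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. For numbers or vectors indexed by edges, we write $x(J)=\sum_{e\in J}x_e$. For $J\subseteq E$ we put $J_v:=J\cap\delta(v)$.

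An \emph{upper set} at $v$ is the union of the first few ties of $v$, possibly none or all. For $e\in\delta(v)$ we use the upper sets
\[
U_v(e):=\{h\in\delta(v):h\ge_v e\},\qquad U^>_v(e):=\{h\in\delta(v):h>_v e\}.
\]

\subsubsection*{The relaxation}
The variables are a unit vector $\bu$ and vectors $\bx_e$, $e\in E$. With $x_e:=\|\bx_e\|^2$, we maximize $x(E)$ subject to the following constraints.
\begin{enumerate}[label=(S\arabic*)]
\item $\langle\bu,\bx_e\rangle=x_e$ for all $e$, and $\langle\bx_e,\bx_h\rangle=0$ for distinct edges with a common end.
\item $\langle\bu-\bx(Q),\bu-\bx(Q')\rangle=0$ whenever $e=(a,b)$ is an edge and $Q$, $Q'$ are upper sets at $a$, $b$ that contain $e$.
\item The squared distances between the vectors $\pm(\bu-2\bx(Q))$, where $Q$ ranges over all upper sets, satisfy the triangle inequality.
\end{enumerate}
This is a semidefinite program of polynomial size. Setting $\bx_e=\bu$ on a stable matching and $\bx_e=0$ elsewhere is feasible, so the optimal value $\SDP$ is at least $|\OPT|$. Fix an optimal solution.

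For $J\subseteq\delta(v)$, (S1) gives $\|\bx(J)\|^2=\langle\bu,\bx(J)\rangle=x(J)$. Hence $x(J)\le1$, and $\bu-2\bx(J)$ is a unit vector. For $Q,Q'$ as in (S2), expanding the square gives
\begin{equation}\label{eq:stab}
0\le\|\bx(Q)+\bx(Q')-\bu\|^2=x(Q)+x(Q')-1\,.
\end{equation}

\subsubsection*{Proposals}
Replace each edge $e$ by parallel copies $e^A$, $e^B$ and $e^1,\dots,e^{2n+1}$. The copies $e^j$ are \emph{neutral}. The copy $e^A$ is \emph{own} for the man and \emph{foreign} for the woman, and the reverse holds for $e^B$. Each of $e^1,\dots,e^{2n}$ has capacity $x_e/n$, and the other three copies have capacity $2$.

Each node ranks its copies strictly. Own and neutral copies come first, sorted by the ties of their edges. Within a tie, the own copies precede the neutral ones, and the neutral ones are sorted by increasing index $j$. All foreign copies come last. Remaining choices are arbitrary.

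We compute a \emph{stable allocation} $F$. It assigns to each copy a value between $0$ and its capacity, with total at most $1$ at each node. Moreover, every copy $\kappa$ below its capacity is \emph{dominated} at one of its ends $v$: the total at $v$ is $1$, and $v$ ranks every copy of positive value at least as high as $\kappa$. Stable allocations exist and can be found in polynomial time~\cite{BB,BF}. They are the outcome of deferred acceptance with divisible proposals.

Let $f_e$ be the total value of the copies of $e$, and let $\mu:=f(E)$. A copy or an edge is \emph{used} if its value is positive. The \emph{core} $C$ is the set of nodes with $f(\delta(v))=1$, and $N:=|C|$. An edge is \emph{inner} if both its ends are in $C$, and \emph{outer} otherwise.

\begin{remark}\label{rem:dom}
\begin{enumerate}[label=(\roman*)]
\item Every edge $e$ has an end $v\in C$ such that $h\ge_v e$ for all used edges $h$ at $v$. In particular, $C$ is a vertex cover and $N\ge\SDP$.
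\item Let $h$ be an outer edge at $v\in C$. Every used copy at $v$ is an own copy of an edge $e\ge_v h$ or a neutral copy of an edge $e>_v h$.
\end{enumerate}
\end{remark}
\begin{proof}
For (i), take an end at which $e^{2n+1}$ is dominated. For (ii), the copy of $h$ that is own for $v$ must be dominated at $v$.
\end{proof}

For $v\in C$, let $p_v$ and $q_v$ be the $x$-values of the inner and of the outer edges at $v$, and let $r_v:=1-p_v-q_v\ge0$. For $v\notin C$, put $q_v:=0$.

\subsubsection*{Thresholds}
Given $\theta\in[0,1]^C$, let $G_\theta$ consist of those outer edges and used inner edges $e$ that satisfy $x(U_v^>(e))<\theta_v$ at each end $v\in C$. The edges at $v$ that fail this inequality have $x$-value at most $1-\theta_v$. Therefore
\begin{equation}\label{eq:outer}
\text{the outer edges of $G_\theta$ at $v\in C$ have $x$-value at least } q_v+\theta_v-1\,.
\end{equation}
We call $\theta$ \emph{admissible} if no inner edge $e=(a,b)$ has both $x(U_a(e))<\theta_a$ and $x(U_b(e))<\theta_b$. By~\eqref{eq:stab}, the \emph{uniform thresholds} $\theta\equiv1/2$ are admissible.

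We also use \emph{random thresholds}. Put $\eta:=c_0/\Lambda$, where $c_0\in(0,1/4)$ is an absolute constant fixed in Lemma~\ref{lem:loss}. Note that $\Lambda\ge1$. We distinguish two regimes.
\begin{itemize}
\item \emph{Regime I:} $\Lambda=\sqrt{\ln n}$. Put $k:=1$.
\item \emph{Regime II:} otherwise. Let $k$ be the largest odd integer not exceeding $\Lambda/\ln d$. Then $k\eta\le c_0/\ln d$ and $L/k\le3L\ln d/\Lambda\le3\Lambda^2$.
\end{itemize}
For $v\in C$, let $Q_v$ be the upper set of edges that $v$ strictly prefers to all its outer edges. Define
\[
\bz_v:=\bu-2\bx(Q_v),\qquad \bZ_v:=\bz_v^{\otimes k},\qquad y_v:=\langle\bg,\bZ_v\rangle,
\]
where $\bg$ is a standard Gaussian vector. The $y_v$ are standard normal, and are sampled directly from their covariances $\langle\bz_v,\bz_w\rangle^k$.

A node $v\in C$ is \emph{regular} if $|x(Q_v)-1/2|\le\eta$ and $q_v\ge(1-\eta)/2$. It is a \emph{candidate} if it is regular and $y_v\ge1/4$. An inner edge $(a,b)$ is \emph{short} if $\|\bz_a+\bz_b\|^2\le72\eta$. Take a maximal matching of short edges between candidates, and \emph{select} the candidates that it does not cover. Put $\theta_v:=1/2+\eta$ for selected nodes and $\theta_v:=1/4$ for the other core nodes.

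\begin{remark}
The random thresholds are always admissible.
\end{remark}
\begin{proof}
Suppose that $e=(a,b)$ violates admissibility. By~\eqref{eq:stab}, both ends are selected, and $x(U_a(e))$ and $x(U_b(e))$ are within $\eta$ of $1/2$. Upper sets at a node are nested, so $\|\bx(U_v(e))-\bx(Q_v)\|^2\le2\eta$ for $v=a,b$. By~\eqref{eq:stab}, also $\|\bx(U_a(e))+\bx(U_b(e))-\bu\|^2\le2\eta$. Hence $\|\bz_a+\bz_b\|\le6\sqrt{2\eta}$. But no short edge joins two selected nodes.
\end{proof}

\subsubsection*{The output matching}
Call a matching \emph{internally stable} if no edge between two matched nodes blocks it. The next lemma is a form of the classical monotonicity results for stable matchings~\cite{GSo}.

\begin{lemma}\label{lem:repair}
Given an internally stable matching $M'$, one can find in polynomial time a stable matching $M$ with $|M|\ge|M'|$.
\end{lemma}
\begin{proof}
Break all ties in favour of the edges of $M'$, which keeps $M'$ internally stable. Let $M$ be stable for the resulting strict preferences, and hence for the original ones. If $|M|<|M'|$, then $M\cup M'$ contains an $M$-augmenting path $v_0-v_1-\ldots-v_{2j+1}$, all of whose nodes are matched by $M'$. Since $(v_0,v_1)$ does not block $M$, we have $j\ge1$ and $v_1$ prefers $v_2$ to $v_0$. Since $(v_1,v_2)$ does not block $M'$, the node $v_2$ prefers $v_3$ to $v_1$. Continuing in this way, $v_{2j}$ prefers $v_{2j+1}$ to $v_{2j-1}$. So the last edge blocks $M$, a contradiction.
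\end{proof}

Let $\nu(\theta)$ be the size of a maximum matching in $G_\theta$, and let $\nu_0(\theta)$ be the size of a maximum matching among its inner edges.

\begin{lemma}\label{lem:round}
For admissible $\theta$, one can find in polynomial time a stable matching of size at least $\frac34\nu_0(\theta)+\frac14\nu(\theta)$.
\end{lemma}
\begin{proof}
Take a maximum matching among the inner edges of $G_\theta$, and find $\nu(\theta)-\nu_0(\theta)$ disjoint augmenting paths for it in $G_\theta$. Each path ends in one man and one woman, and only its ends can lie outside $C$.

Let $B'$ be the set of women whose neighbour on one of these paths is a man outside $C$. Compute a stable matching $R_B$ in the subgraph formed by all outer edges of $G_\theta$ at $B'$. This subgraph has a matching covering $B'$, and $R_B$ is maximal, so $R_B$ covers at least half of $B'$. Discard the paths that contain an uncovered woman of $B'$. For the remaining paths, do the same with the sides exchanged, obtaining $R_A$. At least a quarter of the paths survive.

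Augment along the surviving paths, and replace each outer edge by the edge of $R_A\cup R_B$ at the same core node. This gives a matching $M'$ in $G_\theta$ of the required size. By Lemma~\ref{lem:repair}, it suffices to show that $M'$ is internally stable.

Suppose that $e=(a,b)$ blocks $M'$ and both ends are matched. At an end $v\in C$ with matching edge $h$, we have $x(U_v(e))\le x(U^>_v(h))<\theta_v$. By admissibility $e$ is outer, say $a\notin C$, and $e$ belongs to $G_\theta$. The matching edge of $b$ is worse than $e$, so it is not used, by Remark~\ref{rem:dom}(ii). It is therefore outer. Thus both $a$ and $b$ are matched by edges of $R_B$, and $e$ blocks $R_B$, a contradiction.
\end{proof}

The algorithm outputs the largest of three stable matchings.
\begin{itemize}
\item $M_0$ comes from Lemma~\ref{lem:repair}, applied to a maximum matching of used edges. That matching is internally stable by Remark~\ref{rem:dom}(i). Since $f$ is a fractional matching and $G$ is bipartite, $|M_0|\ge\mu$.
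\item $M_1$ comes from Lemma~\ref{lem:round} with the uniform thresholds.
\item $M_2$ comes from Lemma~\ref{lem:round} with the random thresholds.
\end{itemize}
As is customary, we treat the semidefinite solution and the Gaussian samples as exact. With sufficiently high polynomial precision, one lowers all thresholds by $1/n$ to retain admissibility. This costs $O(N/n)$, which the analysis already allows for.

\section{Analysis}

We measure the distance from the worst case by two quantities:
\[
\Delta:=3\mu-2\,\SDP+N/n\,,\qquad S:=\sum_{v\in C}|q_v-1/2|\,.
\]
If $\Delta$ is large, then $M_0$ is large. We show that $M_1$ is large if $S$ is much larger than $\Delta$, and that $M_2$ is large if both are small.

\subsection{Slack of the allocation}

A copy $\kappa$ at $v$ \emph{beats} an edge $h\in\delta(v)$ if $\kappa$ is own for $v$, or if $\kappa$ is a neutral copy of an edge $e>_v h$. Let $m_v(h)$ be the total $F$-value of the copies that beat $h$ at $v$. For $e=(a,b)$ put
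\[
\lambda_e:=1-q_a-q_b\,,\qquad \varepsilon_e:=m_a(e)+m_b(e)+1/n\,.
\]

\begin{lemma}\label{lem:slack}
Every used edge $e$ has $\lambda_e\ge0$, and
\begin{equation}\label{eq:slack}
3\mu-2\,\SDP=(2\mu-N)+\sum_{e\in E}f_e\lambda_e+\sum_{v\in C}r_v\,.
\end{equation}
Each of the three terms on the right lies in $[0,\Delta]$, and the first equals the $f$-value of the outer edges. Moreover, $\sum_{e\text{ inner}}x_e\varepsilon_e\le\Delta$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a used copy of $e=(a,b)$, and let $\pi_v(\kappa)$ be the $x$-value of the edges that it beats at $v$. Then $\pi_a(\kappa)+\pi_b(\kappa)\le1$. For a neutral copy this follows from~\eqref{eq:stab}, and any other copy beats nothing at one of its ends. By Remark~\ref{rem:dom}(ii), $\kappa$ beats all outer edges at each end in $C$. Thus $\lambda_e$ is at least the $x$-value of the inner edges beaten by $\kappa$ at $a$, plus the same quantity at $b$. In particular $\lambda_e\ge0$. Multiplying by $F(\kappa)$ and summing over $\kappa$ gives
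\begin{equation}\label{eq:beat}
\sum_{h=(a,b)\text{ inner}}x_h\big(m_a(h)+m_b(h)\big)\le\sum_{e\in E}f_e\lambda_e\,.
\end{equation}

Since $C$ is a vertex cover, $2\mu-N$ is the $f$-value of the outer edges, and
\[
2\,\SDP=\sum_{v\in C}(p_v+2q_v)=N+\sum_{v\in C}(q_v-r_v)\,.
\]
Together with $\sum_ef_e\lambda_e=\mu-\sum_{v\in C}q_v$, this gives~\eqref{eq:slack}. The last claim follows from~\eqref{eq:beat} and $x(E)\le N$.
\end{proof}

For an inner edge $e$, let $j$ be the least index such that $e^j$ is below its capacity, and put $\rho_e:=(j-1)/n\in[0,2]$. The neutral copies of $e$ have total value at least $\rho_ex_e$.

\begin{lemma}\label{lem:fill}
An inner edge $e$ with $\rho_e<2$ has an end $w$ such that $h\ge_w e$ for all used edges $h$ at $w$, and $\rho_ep_w\ge1-\varepsilon_e$. Consequently, $\rho_e\ge1-\varepsilon_e$ for all inner edges.
\end{lemma}
\begin{proof}
Let $e^j$ be dominated at $w$, with $j\le2n$ as above. A used copy at $w$ that does not beat $e$ is a neutral copy, of index at most $j$, of an edge in the tie of $e$. That edge is inner, by Remark~\ref{rem:dom}(ii). Hence $1\le m_w(e)+(\rho_e+1/n)p_w$.
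\end{proof}

\begin{lemma}\label{lem:top}
\begin{enumerate}[label=(\roman*)]
\item The inner edges $e$ with $\rho_e=0$, or with $x(U_v^>(e))>1/8$ at some end $v$, have total $x$-value $O(\Delta)$.
\item The inner edges $e$ with $x(U_v^>(e))\ge1/2$ at some end $v$ have total $f$-value $O(\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in C$, let $\Delta_v$ be the sum of $x_h\varepsilon_h+f_h\lambda_h$ over the inner edges $h$ at $v$. By Lemma~\ref{lem:slack}, $\sum_v\Delta_v\le4\Delta$. If $e\in\delta(v)$ is used, then all edges of $U^>_v(e)$ are inner, by Remark~\ref{rem:dom}(ii).

(i) Edges with $\rho_e=0$ have $\varepsilon_e\ge1$, so their $x$-value is at most $\Delta$. Now let $\rho_ex_e>0$ and $x(U_v^>(e))>1/8$. The neutral copies of the edges in $U^>_v(e)$ beat $e$. By Lemma~\ref{lem:fill},
\[
\varepsilon_e\ge\sum_{h>_ve}(1-\varepsilon_h)x_h\ge\frac18-\Delta_v\,.
\]
So $x_e\le8x_e(\varepsilon_e+\Delta_v)$, and such edges at $v$ have $x$-value at most $16\Delta_v$.

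(ii) Fix $v\in C$, and let $e$ be a best used edge at $v$ with $x(U_v^>(e))\ge1/2$, if there is one. Then $q_v\le1/2$. We claim that every $h>_ve$ satisfies
\begin{equation}\label{eq:double}
f_h\ge2x_h-2x_h\varepsilon_h-2f_h\lambda_h\,.
\end{equation}
This is clear if $x_h=0$ or $\rho_h=2$. It is also clear if $\rho_h=0$, since then $\varepsilon_h\ge1$. Otherwise $h$ is used. The end $w$ of $h$ given by Lemma~\ref{lem:fill} is not $v$, because $v$ has the worse used edge $e$. Hence $p_w\le1-q_w=q_v+\lambda_h\le1/2+\lambda_h$, and so $1-\varepsilon_h\le\rho_h(1/2+\lambda_h)$. Multiplying by $2x_h$ and using $\rho_hx_h\le f_h$ gives~\eqref{eq:double}.

Summing~\eqref{eq:double} yields $f(U_v^>(e))\ge1-2\Delta_v$. So the other edges at $v$ have $f$-value at most $2\Delta_v$.
\end{proof}

\subsection{Uniform thresholds}

\begin{lemma}\label{lem:M1}
$|M_1|\ge N/2+S/16-O(\Delta)$.
\end{lemma}
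\begin{proof}
Let $\theta\equiv1/2$, and let $E'$ be the set of inner edges of $G_\theta$. For $v\in C$ put $s_v:=q_v-1/2$ and $s_v^+:=\max\{s_v,0\}$. By Lemma~\ref{lem:slack}, the sum $\sum_vs_v=\mu-N/2-\sum_ef_e\lambda_e$ lies in $[-\Delta,\Delta]$. Hence $\sum_vs_v^+\ge(S-\Delta)/2$ and $\sum_vp_v\ge N/2-2\Delta$. Lemmas~\ref{lem:slack} and~\ref{lem:top} now give
\[
x(E')\ge N/4-O(\Delta)\,,\qquad f(E')\ge N/2-O(\Delta)\,.
\]
In particular, $\nu_0(\theta)\ge N/2-O(\Delta)$.

We construct a fractional matching $\omega$ in $G_\theta$. For $e=(a,b)\in E'$ let
\[
\omega_e:=\frac{x_e}2+f_e\left(\frac34-\frac{\max\{|s_a|,|s_b|\}}2\right).
\]
Since $p_v\le1/2-s_v$, these edges load $v\in C$ by at most $p_v/2+3/4-|s_v|/2\le1-s_v^+$. By~\eqref{eq:outer}, we can add values $\omega_h\le x_h$ of total $s_v^+$ on the outer edges of $G_\theta$ at $v$. Nodes outside $C$ then have load at most $1$.

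For $e\in E'$ we have $s_a+s_b=-\lambda_e$, so $\max\{|s_a|,|s_b|\}\le s_a^++s_b^++\lambda_e$. Therefore
\[
\nu(\theta)\ge\frac N8+\frac{3N}8-\frac12\sum_vs_v^++\sum_vs_v^+-O(\Delta)\ge\frac N2+\frac S4-O(\Delta)\,,
\]
and Lemma~\ref{lem:round} finishes the proof.
\end{proof}

\subsection{Random thresholds}

Put $D:=\Delta+S$ and $\gamma:=10^{-3}$. Let $H$ be the set of inner edges $e$ with $\rho_ex_e>0$ such that
\[
x(U_v^>(e))\le1/8<x(U_v(e))\quad\text{at both ends }v.
\]
Then $H\subseteq G_\theta$ for every outcome of the random thresholds. The edges of $H_v$ lie in one tie, so $|H_v|\le L$. Each has a used neutral copy, so $H_v\subseteq Q_v$ by Remark~\ref{rem:dom}(ii). The next lemma is the structure theorem mentioned in the introduction.

\begin{lemma}\label{lem:structure}
$\sum_{v\in C}\big(|x(H_v)-1/2|+|x(Q_v)-1/2|+x(Q_v\setminus H_v)\big)=O(D)$.
\end{lemma}
\begin{proof}
Let $e$ be an inner edge with ends $v,w$, such that $\rho_ex_e>0$ and $x(U_v(e))\le1/8$. By~\eqref{eq:stab}, $x(U_w(e))\ge7/8$. As $U_w(e)\subseteq Q_w$, we get $q_w\le1/8$. There are at most $8S/3$ such nodes $w$. Together with Lemma~\ref{lem:top}(i), this shows that the inner edges outside $H$ have $x$-value $O(D)$. It remains to note that $Q_v\supseteq H_v$ consists of inner edges, and that $\sum_v|p_v-1/2|\le S+\sum_vr_v\le D$.
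\end{proof}

\subsubsection{Selected nodes}

We use the matching cover theorem of Arora, Rao and Vazirani in its Gaussian form; see also~\cite{Lee}.

\begin{theorem}[\cite{ARV}]\label{thm:ARV}
For all $\sigma,\beta>0$ there is $\alpha>0$ such that the following holds for all $n\ge2$. Let $\mathbf v_1,\dots,\mathbf v_N$, $N\le n$, be unit vectors whose squared distances satisfy the triangle inequality, and let $\bg$ be a standard Gaussian vector. Then the maximum number of disjoint pairs $(i,j)$ with
\[
\|\mathbf v_i-\mathbf v_j\|^2\le\alpha/\sqrt{\ln n}\quad\text{and}\quad\langle\bg,\mathbf v_i-\mathbf v_j\rangle\ge\sigma
\]
has expectation at most $\beta N$.
\end{theorem}

\begin{lemma}\label{lem:loss}
For a sufficiently small absolute constant $c_0$, the expected number of core nodes that have $y_v\ge1/4$ but are not selected is at most $\gamma N/2+O(\Lambda D)$.
\end{lemma}
\begin{proof}
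By Lemma~\ref{lem:structure} and the definition of $S$, only $O(D/\eta)$ nodes are not regular. Every other node in question is covered by a matching of short edges $(a,b)$ with $y_a+y_b\ge1/2$.

In Regime I, apply Theorem~\ref{thm:ARV} with $\sigma=1/2$ and $\beta=\gamma/4$ to the vectors $\bz_a$, $a\in A\cap C$, and $-\bz_b$, $b\in B\cap C$. This is allowed by (S3), and it suffices to take $72c_0\le\alpha$.

For Regime II, note that $1-t^j\le j(1-t)$ for $|t|\le1$. Hence unit vectors satisfy
\begin{equation}\label{eq:tensor}
\|\mathbf v^{\otimes j}-\mathbf v'^{\otimes j}\|^2\le j\,\|\mathbf v-\mathbf v'\|^2\,.
\end{equation}
Since $k$ is odd, for a short edge the variance of $y_a+y_b$ is at most $72k\eta\le72c_0/\ln d$. So $y_a+y_b\ge1/2$ has probability at most $d^{-1/(576c_0)}$. The expected number of covered nodes is at most $Nd^{1-1/(576c_0)}$, which is at most $\gamma N/2$ for small $c_0$.
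\end{proof}

\subsubsection{Flows}

Our aim is to write $y_v$ approximately as a sum of values on the edges of $H_v$, with the value on $e$ bounded by $O(\Lambda)x_e$. We first do this for the vectors $\bZ_v$, with a bound in the mean square only, but in every subgraph of $H$.

\begin{lemma}\label{lem:vector}
For every $J\subseteq H$ there are vectors $\bxi_e$, $e\in J$, such that
\begin{gather*}
\sum_{e\in J}\frac{\|\bxi_e\|^2}{x_e}=O(\Lambda^2N)\,,\\
\sum_{v\in C}\|\bZ_v-\bxi(J_v)\|^2\le\frac{\gamma N}2+O\big(\Lambda D+x(H\setminus J)\big)\,.
\end{gather*}
\end{lemma}
\begin{proof}
Let $\bw_e:=2(x_e\bu-\bx_e)$, the projection of $-2\bx_e$ onto $\bu^\perp$. The vectors $\bx_e$ at a node are orthogonal. So, for arbitrary vectors or scalars $\mathbf t_e$,
\begin{equation}\label{eq:orth}
\Big\|\sum_{e\in J_v}\bw_e\otimes\mathbf t_e\Big\|^2\le4\sum_{e\in J_v}x_e\|\mathbf t_e\|^2\,.
\end{equation}
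Also $\bz_v-\bw(J_v)=(1-2x(J_v))\bu-2\bx(Q_v\setminus J_v)$. Hence Lemma~\ref{lem:structure} gives
\begin{equation}\label{eq:div}
\sum_{v\in C}\|\bz_v-\bw(J_v)\|^2=O\big(D+x(H\setminus J)\big)\,.
\end{equation}

\emph{Regime I.} Here $\bZ_v=\bz_v$. Let $\mathcal L$ be the Laplacian of $(C,J)$ with edge weights $x_e$, and let $P_t:=\exp(-t\mathcal L)$. Define the vector-valued function $\bb$ by $\bb_a:=\bw(J_a)$ for men and $\bb_b:=-\bw(J_b)$ for women. For a time $t$ chosen below, put
\[
\bphi:=\int_0^tP_s\bb\,ds\,,\qquad \bxi_e:=x_e(\bphi_a-\bphi_b)\quad\text{for }e=(a,b)\in J.
\]
Then $\mathcal L\bphi=\bb-P_t\bb$, so $\|\bw(J_v)-\bxi(J_v)\|=\|(P_t\bb)_v\|$. Since $(1-\exp(-t\ell))^2/\ell\le t$ for every eigenvalue $\ell>0$ of $\mathcal L$, we have
\begin{equation}\label{eq:energy}
\sum_{e\in J}\frac{\|\bxi_e\|^2}{x_e}=\langle\bphi,\mathcal L\bphi\rangle\le t\sum_{v\in C}\|\bb_v\|^2\le4tN\,.
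\end{equation}

Fix $o\in C$ and $t>0$. The row $\psi:=P_t(o,\cdot)$ is a probability distribution, positive exactly on the component of $o$. We restrict the next sums to this component. The entropy $\mathcal E_o(t)$ of $\psi$ has derivative
\[
\mathcal E_o'(t)=\sum_{e=(a,b)\in J}x_e(\psi_a-\psi_b)(\ln\psi_a-\ln\psi_b)\ge\sum_{e=(a,b)\in J}x_e\frac{(\psi_a-\psi_b)^2}{\max\{\psi_a,\psi_b\}}\,.
\]
On the other hand, $(P_t\bb)_o=\sum_{e=(a,b)\in J}(\psi_a-\psi_b)\bw_e$. Assign each edge to an end $v$ with the larger value of $\psi$, written $e\to v$. The triangle inequality, \eqref{eq:orth} and the Cauchy--Schwarz inequality give
\[
\|(P_t\bb)_o\|\le2\sum_v\sqrt{\psi_v}\,\Big(\sum_{e\to v}x_e\frac{(\psi_a-\psi_b)^2}{\psi_v}\Big)^{1/2}\le2\sqrt{\mathcal E_o'(t)}\,.
\]
The sum $\sum_o\mathcal E_o(t)$ stays in $[0,N\ln n]$. So there is a positive $t\le16\gamma^{-1}\ln n$ with $\sum_o\mathcal E_o'(t)\le\gamma N/16$. For this $t$ we have $\sum_o\|(P_t\bb)_o\|^2\le\gamma N/4$. Both claims now follow from~\eqref{eq:div} and~\eqref{eq:energy}.

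\emph{Regime II.} Let $\Sym$ be the orthogonal projection onto symmetric tensors. For $e=(a,b)\in J$ put
\[
\bxi_e:=\Sym\big(\bw_e\otimes\bz_a^{\otimes(k-1)}\big)\,.
\]
Since $e\in Q_a$, we have $\langle\bx_e,\bz_a\rangle=-x_e$, and so $|\langle\bw_e,\bz_a\rangle|\le4x_e$. Hence
\[
\|\bxi_e\|^2=\frac{\|\bw_e\|^2+(k-1)\langle\bw_e,\bz_a\rangle^2}{k}\le\frac{4x_e}k+16x_e^2\,.
\]
The first claim follows from $|H|\le LN/2$, $x(H)\le N/2$ and $L/k\le3\Lambda^2$.

The vector $\bZ_v-\bxi(J_v)$ is the image under $\Sym$ of
\[
\big(\bz_v-\bw(J_v)\big)\otimes\bz_v^{\otimes(k-1)}+\sum_{e=(a,b)\in J_v}\bw_e\otimes\big(\bz_v^{\otimes(k-1)}-\bz_a^{\otimes(k-1)}\big)\,.
\]
The first terms are bounded by~\eqref{eq:div}. The second term vanishes when $v$ is a man. For women, we use \eqref{eq:orth}, then \eqref{eq:tensor} with the even exponent $k-1$, and then \eqref{eq:stab}. The squared norms of the second terms thus sum to at most
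\[
4k\sum_{e=(a,b)\in H}x_e\|\bz_a+\bz_b\|^2=16k\sum_{e=(a,b)\in H}x_e\big(x(Q_a)+x(Q_b)-1\big)\,.
\]
By Lemma~\ref{lem:structure} this is $O(kD)$, and $k\le2\Lambda$.
\end{proof}

To get a bound on every edge, we reveal $\bg$ gradually and stop using an edge once it reaches its capacity.

\begin{lemma}\label{lem:flow}
There are a number $R=O(\Lambda)$ and random variables $\varphi_e$, $e\in H$, defined jointly with $\bg$, such that $|\varphi_e|\le Rx_e$ always holds and
\[
\EE\sum_{v\in C}\big(y_v-\varphi(H_v)\big)^2\le\frac{3\gamma N}4+O(\Lambda D)\,.
\]
\end{lemma}
\begin{proof}
For each $J\subseteq H$ fix vectors $\bxi^J_e$ as in Lemma~\ref{lem:vector}, and put $\bxi_e^J:=0$ for $e\notin J$. Let $\bg(t)$, $t\in[0,1]$, be a standard Brownian motion with $\bg(1)=\bg$. Start with $\varphi(0)=0$ and $J(0)=H$, and let
\[
d\varphi_e(t)=\big\langle\bxi_e^{J(t)},d\bg(t)\big\rangle\,.
\]
When $|\varphi_e(t)|$ reaches $Rx_e$, remove $e$ from $J(t)$ permanently. The coefficients change at no more than $|H|$ stopping times, so the process is well defined. Put $\varphi_e:=\varphi_e(1)$.

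By the It\^o isometry and the first bound of Lemma~\ref{lem:vector},
\[
R^2\,\EE\,x(H\setminus J(1))\le\EE\sum_{e\in H}\frac{\varphi_e^2}{x_e}=\EE\int_0^1\sum_{e\in H}\frac{\|\bxi_e^{J(t)}\|^2}{x_e}\,dt=O(\Lambda^2N)\,.
\]
By the same isometry, the second bound, and $J(t)\supseteq J(1)$,
\begin{align*}
\EE\sum_{v\in C}\big(y_v-\varphi(H_v)\big)^2&=\EE\int_0^1\sum_{v\in C}\big\|\bZ_v-\bxi^{J(t)}(H_v)\big\|^2dt\\
&\le\frac{\gamma N}2+O\Big(\Lambda D+\frac{\Lambda^2N}{R^2}\Big)\,.
\end{align*}
Choose $R$ to be a sufficiently large constant multiple of $\Lambda$.
\end{proof}

\subsubsection{Vertex covers of $G_\theta$}

A small vertex cover of $G_\theta$ must contain most selected nodes, so it is correlated with $y$. The flow then forces it to cover many edges of $H$ twice.

\begin{lemma}\label{lem:M2}
$\EE|M_2|\ge N/2+\Omega(N/\Lambda)-O(D)$.
\end{lemma}
\begin{proof}
Let $X$ be any vertex cover of $H$. Put $\zeta_v:=1$ for $v\in C\cap X$ and $\zeta_v:=-1$ for $v\in C\setminus X$. Then $\zeta_a+\zeta_b\ge0$ on every edge of $H$. By Lemma~\ref{lem:structure},
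\begin{equation}\label{eq:Gamma}
0\le\Gamma:=\sum_{e=(a,b)\in H}x_e(\zeta_a+\zeta_b)=\sum_{v\in C}x(H_v)\zeta_v=|C\cap X|-\frac N2\pm O(D)\,.
\end{equation}
K\H{o}nig's theorem gives $\nu_0(\theta)\ge N/2-O(D)$. By Lemma~\ref{lem:round}, it remains to prove
\begin{equation}\label{eq:goal}
\EE\,\nu(\theta)\ge N/2+\Omega(N/\Lambda)-O(D)\,.
\end{equation}
We may assume that $\Lambda D/N$ is below any fixed absolute constant, as otherwise~\eqref{eq:goal} follows from $\nu(\theta)\ge\nu_0(\theta)$. In particular, we may assume that the bounds in Lemmas~\ref{lem:loss} and~\ref{lem:flow} are at most $\gamma N$.

Now let $X$ be a minimum vertex cover of $G_\theta$, so that $|X|=\nu(\theta)$. Let $Y:=\{v\in C\setminus X:y_v\ge1/4\}$, and let $Y_0\subseteq Y$ be the set of selected nodes outside $X$. By~\eqref{eq:outer}, each $v\in Y_0$ has outer edges in $G_\theta$ of $x$-value at least $\eta/2$. Their other ends lie in $X\setminus C$, and every node has $x$-value at most $1$. So $|X\setminus C|\ge\eta|Y_0|/2$, and~\eqref{eq:Gamma} gives
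\begin{equation}\label{eq:nu}
\nu(\theta)\ge N/2+\Gamma+\eta|Y_0|/2-O(D)\,.
\end{equation}
If $\EE|Y_0|\ge\gamma N$, then~\eqref{eq:goal} follows. Otherwise $\EE|Y|\le2\gamma N$ by Lemma~\ref{lem:loss}. In this case we estimate $W:=\EE\sum_{v\in C}\zeta_vy_v$ in two ways.

By Lemma~\ref{lem:flow} and the Cauchy--Schwarz inequality,
\[
W\le\EE\sum_{e=(a,b)\in H}\varphi_e(\zeta_a+\zeta_b)+\EE\sum_{v\in C}|y_v-\varphi(H_v)|\le R\,\EE\Gamma+\sqrt\gamma\,N\,.
\]
For a lower bound, note that the standard normal density is below $2/5$ and that $\EE(y_v+1)^2=2$. Splitting $C\setminus X$ into $Y$ and the rest, we get
\[
\EE\sum_{v\in C\setminus X}(y_v+1)\le N\int_{-1}^{1/4}\frac25(t+1)\,dt+\sqrt{2N\,\EE|Y|}\le\Big(\frac5{16}+2\sqrt\gamma\Big)N\,.
\]
Since $\EE y_v=0$, this and~\eqref{eq:Gamma} yield
\[
W=2\,\EE|C\setminus X|-2\,\EE\sum_{v\in C\setminus X}(y_v+1)\ge\Big(\frac38-4\sqrt\gamma\Big)N-2\,\EE\Gamma-O(D)\,.
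\]
Comparing the two bounds, and using $3/8-5\sqrt\gamma>1/5$, we obtain $(R+2)\,\EE\Gamma\ge N/5-O(D)$. As $R=O(\Lambda)$, inequality~\eqref{eq:nu} implies~\eqref{eq:goal}.
\end{proof}

\subsection{The approximation factor}

\begin{theorem}\label{thm:main}
There are an absolute constant $c>0$ and a randomized polynomial time algorithm that always outputs a stable matching $M$, such that with probability at least $1-2^{-n}$,
\[
\frac{|\OPT|}{|M|}\le\frac{\SDP}{|M|}\le\frac32-\frac{c}{\min\big\{\sqrt{\ln n},\ (L\ln d)^{1/3}+\ln d\big\}}\,.
\]
\end{theorem}
\begin{proof}
Let $M$ be the largest of $M_0,M_1,M_2$, and put $\tau:=\EE|M|-\frac23\SDP$. From $|M_0|\ge\mu$ and Lemma~\ref{lem:slack} we get
\[
\tau\ge0\,,\qquad\Delta\le3\tau+N/n\,,\qquad N/2\ge\mu-\Delta/2\ge\tfrac23\SDP-\Delta/2\,.
\]
Lemma~\ref{lem:M1} therefore gives $S=O(\tau+N/n)$, and so $D=O(\tau+N/n)$. Lemma~\ref{lem:M2} then gives $N/\Lambda=O(\tau+N/n)$. Since $\Lambda\le\sqrt{\ln n}$, $n$ is large, and $N\ge\SDP$, we conclude that $\tau=\Omega(\SDP/\Lambda)$.

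As $|M|\le\SDP$ always holds, the event $|M|\ge\frac23\SDP+\tau/2$ has probability $\Omega(1/\Lambda)$. The best of $O(n\Lambda)$ independent runs has the stated guarantee.
\end{proof}

The next example, which realizes the integrality gap bound of~\cite{IMY}, shows that the natural linear relaxation cannot replace $\SDP$ in Theorem~\ref{thm:main}. That relaxation asks for a fractional matching $x$ with $x(U_a(e)\cup U_b(e))\ge1$ for all edges $e=(a,b)$.

\begin{example}
Take $K_{L,L}$, with every node indifferent between its $L$ edges. Give each node one private neighbour, ranked last. Then $n=4L$ and $d=L+1$. Every stable matching is a perfect matching of $K_{L,L}$, so $|\OPT|=L$.

Assign $1/(2L-1)$ to each edge of $K_{L,L}$ and $(L-1)/(2L-1)$ to each private edge. This is feasible for the linear relaxation and has value $L(3L-2)/(2L-1)$. Hence its gap is at least $3/2-O(1/n)$ in terms of $n$, and at least $3/2-O(1/d)$ in terms of $d$.
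\end{example}

We do not know whether the exponents $1/2$ and $1/3$ in Theorem~\ref{thm:main} are optimal.

\begin{thebibliography}{99}
\bibitem{ARV} S.~Arora, S.~Rao, U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM} 56(2), 2009.
\bibitem{BB} M.~Ba\"iou, M.~Balinski. The stable allocation (or ordinal transportation) problem. \emph{Math. Oper. Res.} 27, 2002.
\bibitem{Ban} N.~Bansal. Constructive algorithms for discrepancy minimization. \emph{FOCS}, 2010.
\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.
\bibitem{BF} P.~Bir\'o, T.~Fleiner. The integral stable allocation problem on graphs. \emph{Discrete Optim.} 7, 2010.
\bibitem{CP} R.~Chiang, K.~Pashkovich. On the approximability of the stable matching problem with ties of size two. arXiv:1808.04510.
\bibitem{CKY} G.~Cs\'aji, T.~Kir\'aly, Y.~Yokoi. A simple 1.5-approximation algorithm for a wide range of maximum-size stable matching problems. \emph{Math. Oper. Res.}, 2025.
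\bibitem{DMM} S.~Dudycz, P.~Manurangsi, J.~Marcinkowski. Tight inapproximability of minimum maximal matching on bipartite graphs and related problems. \emph{WAOA}, 2021.
\bibitem{GS} D.~Gale, L.~S.~Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69, 1962.
\bibitem{GSo} D.~Gale, M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Appl. Math.} 11, 1985.
\bibitem{Hal} E.~Halperin. Improved approximation algorithms for the vertex cover problem in graphs and hypergraphs. \emph{SIAM J. Comput.} 31, 2002.
\bibitem{HK} C.-C.~Huang, T.~Kavitha. Improved approximation algorithms for two variants of the stable marriage problem with ties. \emph{Math. Program.} 154, 2015.
\bibitem{IMY} K.~Iwama, S.~Miyazaki, H.~Yanagisawa. A 25/17-approximation algorithm for the stable marriage problem with one-sided ties. \emph{Algorithmica} 68, 2014.
\bibitem{Kar} G.~Karakostas. A better approximation ratio for the vertex cover problem. \emph{ACM Trans. Algorithms} 5(4), 2009.
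\bibitem{Kir} Z.~Kir\'aly. Linear time local approximation algorithm for maximum stable marriage. \emph{Algorithms} 6, 2013.
\bibitem{KPT} J.~Koenemann, K.~Pashkovich, N.~Tofigzade. Approximating stable matchings with ties of bounded size. arXiv:2005.05228.
\bibitem{LP} C.-K.~Lam, C.~G.~Plaxton. A $(1+1/e)$-approximation algorithm for maximum stable matching with one-sided ties and incomplete lists. \emph{SODA}, 2019.
\bibitem{Lee} J.~R.~Lee. On distance scales, embeddings, and efficient relaxations of the cut cone. \emph{SODA}, 2005.
\bibitem{LM} S.~Lovett, R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{MIIMM} D.~F.~Manlove, R.~W.~Irving, K.~Iwama, S.~Miyazaki, Y.~Morita. Hard variants of stable marriage. \emph{Theoret. Comput. Sci.} 276, 2002.
\bibitem{McD} E.~McDermid. A 3/2-approximation algorithm for general stable marriage. \emph{ICALP}, 2009.
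\bibitem{Pal} K.~Paluch. Faster and simpler approximation of stable matchings. \emph{Algorithms} 7, 2014.
\bibitem{Yan} H.~Yanagisawa. \emph{Approximation algorithms for stable marriage problems}. PhD thesis, Kyoto University, 2007.
\bibitem{Yok} Y.~Yokoi. An approximation algorithm for maximum stable matching with ties and constraints. arXiv:2107.03076.
\end{thebibliography}

\section*{Appendix}

\subsection*{Comparison with Related Works}

\subsubsection*{Proposals}
In~\cite{HK,CP} every man has two proposals, and in~\cite{KPT} he has $L$ of them, which he spreads over a tie. Our allocation is a divisible version of this idea, in which the neutral copies spread proposals in proportion to $x$. Guiding proposals by a relaxation goes back to~\cite{IMY} and is central in~\cite{LP}. The own and foreign copies encode Kir\'aly's promotions~\cite{Kir} by the edge duplication of Yokoi~\cite{Yok} and of Cs\'aji, Kir\'aly and Yokoi~\cite{CKY}.

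\subsubsection*{Charging}
Lemma~\ref{lem:slack} is a fractional relative of the local charging scheme of Chiang and Pashkovich~\cite{CP}. The inequality $\pi_a(\kappa)+\pi_b(\kappa)\le1$ plays the role of their lemma that an edge cannot be bad at both ends. In~\cite{CP,KPT}, the charges are summed over the components of $M\cup\OPT$ to obtain the final factor. Here the charging gives only $3/2$, and we use its slack to describe the nearly tight solutions.

\subsubsection*{Semidefinite rounding}
Selecting nodes by a random projection and then removing conflicts follows the vertex cover algorithms of Halperin~\cite{Hal} and Karakostas~\cite{Kar}; the latter also relies on~\cite{ARV}. In those algorithms every selected node improves the solution. Here the gain comes from augmenting paths, which is why Lemmas~\ref{lem:vector}--\ref{lem:M2} are needed. These lemmas borrow three general tools. Gradients of a random walk kernel are bounded by entropy increments, as in~\cite{BDKY}. Tensor powers are a standard way to stretch short distances. Freezing the coordinates of a Gaussian walk at their bounds comes from discrepancy minimization~\cite{Ban,LM}.

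\end{document}
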